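# The existence threshold behind the area condition for quasilinear Dirichlet problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta_pu+g(u)|\nabla u|^p=\lambda f(u)$ with zero boundary values and look for nonnegative solutions whose maximum lies between two zeros of $f$. When $f(0)\ge0$, an area condition is known to characterize their existence for large $\lambda$. We remove the hypothesis $f(0)\geq 0$. We then determine the exact asymptotic value of the existence threshold as the area condition degenerates, in every smooth bounded domain. It is governed by the least upper bound for the mean curvature that a subset of the domain can have. We deduce sharp rates and constants for the regularizing effect of the gradient term. Finally, we show that the set of admissible $\lambda$ can have arbitrarily many components, even for the Laplacian.

## 1. Introduction

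Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain, let $1<p<\infty$, and put $q=p/(p-1)$. Consider
$$
-\Delta_pu+g(u)|\nabla u|^p=\lambda f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{P}
$$
where $f,g$ are continuous and, for some $0<\alpha<\beta$,
$$
f(\alpha)=f(\beta)=0,\qquad f>0\ \text{ on }(\alpha,\beta). \tag{F}
$$
Solutions are weak solutions in $C^1(\overline\Omega)$. Let $\Lambda$ be the set of $\lambda>0$ for which (P) has a solution $u\ge0$ with $\max u\in[\alpha,\beta]$. Set
$$
\lambda_-=\inf\Lambda,\qquad \lambda_+=\inf\{t>0:(t,\infty)\subset\Lambda\},
$$
$$
G(s)=\int_0^sg,\qquad \omega=e^{-G/(p-1)},\qquad W(s)=\int_s^\beta f\,\omega^p .
$$
The *area condition* is
$$
W>0\ \text{ on }[0,\beta). \tag{A}
$$

### 1.1. Known results

For $p=2$ and $g=0$, Hess [7] proved that (A) gives existence for large $\lambda$. Necessity is due to Clément–Sweers [4] and Dancer–Schmitt [6]. In that setting, with $f\in C^1$, the paper [4] also allows $f(0)<0$. Loc and Schmitt [10] treated the $p$-Laplacian.

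The best results for (P) that we know of are those of Carmona Tapia, Malanchini, Martínez Aparicio and Martínez-Aparicio [3].

* Their Theorem 1.1 states that $\lambda_+<\infty$ if (A) holds and $f(0)\ge0$, and that $\Lambda=\emptyset$ if (A) fails.
* Their Theorem 1.2 replaces $g$ by $Lg$, with $g>0$ and $f(0)\ge0$. Then $\Lambda\ne\emptyset$ exactly for $L$ in an interval $(-\infty,\tilde L)$. Moreover $\lambda_+\to0$ as $L\to-\infty$, and $\lambda_-\to\infty$ as $L\to\tilde L$.
* Their Theorem 1.3 gives, for fixed $\lambda$, solutions whose maxima tend to $\beta$ as $L\to-\infty$.

No rates are given in [3], and it is not decided whether $\lambda_-=\lambda_+$. For $g=0$, upper and lower bounds for related thresholds appear in [12] and, more recently, in [11].

### 1.2. New results

**Theorem 1 (no sign condition at zero).** *Assume (F). The following are equivalent.*

1. *Condition (A) holds.*
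2. *$\Lambda\neq\emptyset$.*
3. *For every $a\in[\alpha,\beta)$ there is $C$ such that, for all large $\lambda$, (P) has a solution with $0<u\le\beta$ in $\Omega$ and $u(x)>a$ whenever $\operatorname{dist}(x,\partial\Omega)\ge C\lambda^{-1/p}$.*

Our main result says how large $\lambda$ must be. Under (A), define
$$
S(s)=\int_s^\beta\omega\,(qW)^{1/q},\qquad 
c=\min_{[0,\alpha]}\frac WS,\qquad 
c^\partial=\sup_{0<s\le\beta}\frac{W(0)-W(s)}{S(0)-S(s)} .
$$
Taking $s=\beta$ shows that
$$
0<c\le W(0)/S(0)\le c^\partial. \tag{1}
$$

Mean curvature means the sum of the principal curvatures, positive for balls. Let $H_\Omega$ be the maximum mean curvature of $\partial\Omega$. Call a nonempty compact set $K$ an *$h$-set* if
$$
\operatorname{div}\big(\nabla\chi/|\nabla\chi|\big)(x)\le h
$$
whenever $\chi$ is $C^2$ near $x\in K$, $\nabla\chi(x)\neq0$, and $\chi|_K$ has a local maximum at $x$. This is essentially White's notion of an $(N-1,h)$ set [14]. The closure of a smooth bounded open set is an $h$-set exactly when its boundary has mean curvature at most $h$. Define
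$$
\mathfrak h(\Omega)=\inf\{h:\overline\Omega\text{ contains an }h\text{-set}\}.
$$
If $R_{\rm in}$ and $R_{\rm out}$ are the inradius and circumradius of $\Omega$, then
$$
\frac{N-1}{R_{\rm out}}\le\mathfrak h(\Omega)\le\min\Big\{\frac{N-1}{R_{\rm in}},\,H_\Omega\Big\}.
$$
The lower bound follows by testing with the distance from a point. In particular, $\mathfrak h=(N-1)/R$ for a ball or spherical shell of outer radius $R$.

**Theorem 2 (sharp threshold).** *Let $(f_n,g_n)\to(f_*,g_*)$ uniformly on $[0,\beta]$. Assume that $f_n$ and $f_*$ satisfy (F) with the same $\beta$ and with $\alpha_n\to\alpha_*$. Suppose that (A) holds for every $n$ and fails for the limit. Then $c_n\to0$ and*
$$
\lim_{n\to\infty}\frac{\lambda_{-,n}}{\kappa_n^{\,p}}=\lim_{n\to\infty}\frac{\lambda_{+,n}}{\kappa_n^{\,p}}=1
$$
*in each of the following cases:*

* *(I) $f_n(0)\ge0$ for all $n$, with $\kappa_n=\mathfrak h(\Omega)/c_n$;*
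* *(II) $f_*(0)<0$, with $\kappa_n=\max\{\mathfrak h(\Omega)/c_n,\ H_\Omega/c_n^\partial\}$.*

The data are only continuous, and the limit potential $W_*$ may have infinitely many, arbitrarily degenerate zeros. When $f$ is fixed, the two cases are exhaustive. As an example, for $-\Delta u=\lambda u(1-u)(u-a)$ we have $c=(1-2a)(1+o(1))/\sqrt2$, so
$$
\lambda_\pm\sim\frac{2\,\mathfrak h(\Omega)^2}{(1-2a)^2}\qquad\text{as }a\uparrow\tfrac12 .
$$

For sign-changing $f$, the next theorem gives the exact form of the limits in [3]. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta_p$ in $\Omega$.

**Theorem 3 (sharp regularizing effect).** *Assume (F), let $g>0$ on $[0,\beta]$, and consider (P) with $Lg$ in place of $g$.*

*(i) We have*
$$
\lim_{L\to-\infty}|L|^{p-1}\lambda_\pm(L)=\frac{(p-1)^{p-1}\lambda_1}{\max_{[\alpha,\beta]}fg^{p-1}} .
$$
*For fixed $\lambda>0$ there are positive solutions converging to $\beta$ locally uniformly in $\Omega$ as $L\to-\infty$.*

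*(ii) Suppose $f$ changes sign in $[0,\beta]$. Then $\Lambda\ne\emptyset$ exactly when $L<\tilde L$, for some finite $\tilde L$. Let $W_*,S_*$ correspond to $L=\tilde L$, and put $Q(s)=q\int_s^\beta gW_*$ and $\mathcal Z=\{z\in[0,\beta):W_*(z)=0\}$. Then*
$$
\lim_{L\uparrow\tilde L}(\tilde L-L)\,\lambda_\pm(L)^{1/p}=\frac{\mathfrak h(\Omega)}{A_1},\qquad A_1=\min_{\mathcal Z}\frac Q{S_*},
$$
*unless $f(0)<0$ and $0\in\mathcal Z$. In that case the limit is $\max\{\mathfrak h(\Omega)/A_1,H_\Omega/A_2\}$, where*
$$
A_2=\max_{z\in(\mathcal Z\setminus\{0\})\cup\{\beta\}}\frac{Q(0)-Q(z)}{S_*(0)-S_*(z)} .
$$

It is classical that $\Lambda$ is a half-line if $f\ge0$. The same holds if (A) is satisfied, $f(0)\ge0$ and $\Omega$ is star-shaped. Indeed, a solution or a rescaled copy of it is then a subsolution for larger $\lambda$; see [9] for background. In general, however, the two thresholds differ.

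**Theorem 4 (gaps).** *Let $p=2$, $g=0$, $N\ge2$ and $k\in\mathbb N$. There are a smooth bounded domain $\Omega\subset\mathbb R^N$ and $f\in C^\infty(\mathbb R)$ satisfying $f(0)=0$, (F) and (A), such that for $i=1,\dots,k$:*

* *for $\lambda=i^{-2}$, (P) has a positive solution with maximum in $(\alpha,\beta]$;*
* *for $\lambda=(i+\frac12)^{-2}$, (P) has no nonzero nonnegative solution.*

*Thus $\Lambda$ has at least $k$ components, and $\lambda_+/\lambda_-\ge4k^2/9$.*

To our knowledge, Theorems 2 and 4 are new even for $-\Delta u=\lambda f(u)$. Our barriers follow the sweeping method used in [4] and the distance-function constructions of phase-field theory [1]. Lemma 6 adapts Caffarelli's variable-radius construction [2]. Theorem 4 combines a Melnikov-type energy balance with a homogenization theorem of Dal Maso and Malusa [5].

## 2. Subsolutions

Throughout, $\varepsilon=\lambda^{-1/p}$ and $\Psi(s)=\int_0^s\omega$. By the Kazdan–Kramer change of variables [3, Section 2], the equation in (P) is equivalent to $\mathcal E(u)=0$, where
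$$
\mathcal E(u)=-\Delta_p\Psi(u)-\lambda f(u)\omega(u)^{p-1}=-\Delta_p\Psi(u)+\lambda\frac{W'(u)}{\omega(u)} .
$$
We use Lieberman's theorem [8]: if $v\in W^{1,p}_0(\Omega)$ and both $v$ and $\Delta_pv$ are bounded, then $v\in C^{1,\nu}(\overline\Omega)$, with exponent and norm controlled by these bounds, $p$ and $\Omega$.

A *subsolution* in an open set $D\subset\Omega$ is a Lipschitz function $w:\overline D\to[0,\beta]$ that vanishes on $\partial D$ and satisfies $\mathcal E(w)\le0$ in distributions. We recall two standard facts.

**(S1)** *If $w$ is a subsolution in $\Omega$, there is a solution with $w\le u\le\beta$.*

To see this, use the variable $v=\Psi(u)$, freeze the nonlinearity below $\Psi(w(x))$ and above $\Psi(\beta)$, and minimize the resulting coercive energy. Testing with $(\Psi(w)-v)_+$ and $(v-\Psi(\beta))_+$ shows that the minimizer lies between the two bounds.

**(S2)** *If $w_1$ is a subsolution in $\Omega$, and $w_2$ is a subsolution in $D$ extended by zero, then $\max\{w_1,w_2\}$ is a subsolution in $\Omega$.*

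For this, put $\zeta_\eta=\min\{1,(\Psi(w_2)-\Psi(w_1))_+/\eta\}$. Given a test function $\varphi\ge0$, test the two inequalities with $(1-\zeta_\eta)\varphi$ and $\zeta_\eta\varphi$, and add. The terms containing $\nabla\zeta_\eta$ have nonnegative sum by monotonicity. Drop them and let $\eta\to0$.

## 3. Two properties of $h$-sets

**Lemma 5.** *If $K$ is an $h$-set, then $d_K=\operatorname{dist}(\cdot,K)$ satisfies $\Delta d_K\le h$ in distributions in $\mathbb R^N\setminus K$.*

*Proof.* The function $d_K$ is locally semiconcave off $K$. Hence the singular part of $\Delta d_K$ is nonpositive, and $d_K$ has a second-order expansion at almost every point $x$. Fix such an $x\notin K$. Let $\chi$ be the Taylor polynomial minus $\eta|\cdot-x|^2$, so that $\chi$ touches $d_K$ from below at $x$.

Let $z\in K$ be nearest to $x$. Then $e=\nabla\chi(x)=(x-z)/|x-z|$. Since $d_K(z'+x-z)\le|x-z|$ for $z'\in K$, the restriction of $\chi(\cdot+x-z)$ to $K$ has a local maximum at $z$. Therefore $\operatorname{tr}_{e^\perp}D^2\chi\le h$. Also $\partial_{ee}\chi\le0$, because $d_K$ is affine on $[z,x]$. Add these inequalities and let $\eta\to0$. ∎

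We also need to move an $h$-set away from $\partial\Omega$. A diffeomorphism close to the identity need not work, because the individual principal curvatures are uncontrolled. We use a union of locally translated and thickened copies instead.

**Lemma 6.** *For every $h'>\mathfrak h(\Omega)$, the open set $\Omega$ contains an $h'$-set.*

*Proof.* Take an $h$-set $K\subset\overline\Omega$ with $h<h'$. Let $X$ be a bounded Lipschitz vector field that equals twice the gradient of the inward signed distance near $\partial\Omega$. For small $t>0$,
$$
\overline B(z+tX(z),t)\subset\Omega\qquad\text{for all }z\in\overline\Omega.
$$
Let $A\ge1$ be a Lipschitz constant of $X$, and define
$$
\Phi(x)=\min_{z\in K,\ y\in\mathbb R^N}\big\{|x-z-tX(y)|+4A^2t|z-y|^2\big\},\qquad K_t=\{\Phi\le t/2\}.
$$
If $(z,y)$ is a minimizing pair, comparison with $(z,z)$ gives $|z-y|\le1/(4A)$. For $x\in K_t$ it follows that $|x-z-tX(z)|\le3t/4$. Thus $K_t$ is a nonempty compact subset of $\Omega$. We show that it is an $(h+Ct)$-set with $C=C(N,A,h)$.

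Suppose that $\chi|_{K_t}$ has a local maximum at $x_0$, and normalize so that $e=\nabla\chi(x_0)$ is a unit vector. Then $\Phi(x_0)=t/2$. Fix a minimizing pair $(z_0,y)$ and put
$$
r(z)=t\big(\tfrac12-4A^2|z-y|^2\big).
$$
We have $r(z_0)\ge t/4$ and $|\nabla r(z_0)|+|D^2r|\le Ct$. For $z\in K$ near $z_0$, the ball $\overline B(z+tX(y),r(z))$ lies in $K_t$. The point $x_0$ is on the boundary of the ball corresponding to $z_0$, and is a local maximum of $\chi$ on that ball. Hence $x_0=z_0+tX(y)+r(z_0)e$.

Put $\xi_0=e+\nabla r(z_0)$ and $\Pi=\xi_0^\perp$. Choose a rotation $O$ with $O\Pi=e^\perp$ and $|O-I|\le Ct$. Define a linear map $B$ by $B\xi_0=0$ and
$$
r(z_0)B\xi=O\xi-\xi-(\nabla r(z_0)\cdot\xi)e\qquad(\xi\in\Pi).
$$
Its range lies in $e^\perp$, and $|B|\le C$. The map
$$
T(z)=z+tX(y)+r(z)\frac{e+B(z-z_0)}{|e+B(z-z_0)|}
$$
sends points of $K$ near $z_0$ into $K_t$. Moreover $T(z_0)=x_0$, $DT(z_0)=O$ on $\Pi$, and
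$$
e\cdot T(z)=e\cdot z+\text{const}+r(z)\big(1+|B(z-z_0)|^2\big)^{-1/2}.
$$
Consequently $\nabla(\chi\circ T)(z_0)=\xi_0$ and $|D^2(e\cdot T)(z_0)|\le Ct$. Since $(\chi\circ T)|_K$ has a local maximum at $z_0$,
$$
h|\xi_0|\ge\operatorname{tr}_\Pi D^2(\chi\circ T)(z_0)\ge\operatorname{tr}_{e^\perp}D^2\chi(x_0)-Ct .
$$
As $|\xi_0|\le1+Ct$, the claim follows. Now take $t$ small. ∎

## 4. Profiles and barriers

Let $\tau>0$.

A *lower $\tau$-profile* is a function $Y\in C^1[0,M]$, with $0<M\le\beta$, such that $Y>0$ on $[0,M)$, $Y(M)=0$, and
$$
Y'\ge W'+\tau\omega(qY)^{1/q}\quad\text{on }[0,M]. \tag{2}
$$
An *upper $\tau$-profile* is a function $Y\in C^1[m,\beta]$, with $0<m<\beta$, such that $Y(m)=0$, $Y>0$ on $(m,\beta]$, and
$$
Y'<W'+\tau\omega(qY)^{1/q}\quad\text{on }[m,\beta]. \tag{3}
$$
In both cases we require the *width* $\ell=\int\omega(qY)^{-1/p}$, taken over the domain of $Y$, to be finite.

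Evaluating (2) at $M$ gives $W'(M)\le0$. Evaluating (3) at $m$ gives $W'(m)>0$, and therefore $m<\alpha$. An upper profile remains one if $\tau$ is increased.

Let $t(s)$ be the integral of $\omega(qY)^{-1/p}$ from the left endpoint to $s$, and let $\phi=t^{-1}$ on $[0,\ell]$. For a lower profile, set $\phi=M$ on $[\ell,\infty)$. For an upper profile, set $\phi=m$ on $(-\infty,0]$. The function
$$
P=\big((\Psi\circ\phi)'\big)^{p-1}=(qY(\phi))^{1/q}
$$
vanishes on the flat part, and $P'=Y'(\phi)/\omega(\phi)$ on $(0,\ell)$. In particular $P$ is Lipschitz.

Let $d$ be Lipschitz with $|\nabla d|=1$ a.e., and put $w=\phi(d/\varepsilon)$. For every test function $\zeta$,
$$
\varepsilon^p\langle\mathcal E(w),\zeta\rangle
=\varepsilon\int\nabla d\cdot\nabla\big(P(d/\varepsilon)\zeta\big)+\int\Big(\frac{W'(w)}{\omega(w)}-P'(d/\varepsilon)\Big)\zeta . \tag{4}
$$

**Lemma 7.** *(a) For $h>H_\Omega$ there is $r=r(h,\Omega)>0$ with the following property. Every lower $\varepsilon h$-profile with $\varepsilon\ell<r$ gives a positive subsolution in $\Omega$, equal to $M$ where $\operatorname{dist}(\cdot,\partial\Omega)\ge\varepsilon\ell$.*

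*(b) For $h>\mathfrak h(\Omega)$ there are $r>0$ and $D\Subset\Omega$, depending only on $h$ and $\Omega$, such that every lower $\varepsilon h$-profile with $\varepsilon\ell<r$ gives a subsolution in $D$ with maximum $M$.*

*Proof.* In (a), take $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $r$ small. In (b), take an $h$-set $K\subset\Omega$ from Lemma 6, and put $r=\frac12\operatorname{dist}(K,\partial\Omega)$, $d=r-d_K$ and $D=\{d>0\}$.

In both cases $-\Delta d\le h$ in $\{0<d<r\}$; for (b) this is Lemma 5. By (2), (4) and $W'(M)\le0$, the function $w=\phi(d/\varepsilon)$ satisfies $\mathcal E(w)\le0$ there. On the overlapping open set $\{d>\varepsilon\ell\}$ we have $w=M$, so the inequality holds there too. ∎

The following averaging observation replaces all nondegeneracy assumptions. For $Z\in C[0,\beta]$ and a bounded open interval $I$, there is $\theta\in I$ such that
$$
\int_{\{Z>\theta\}}\omega\,\big(q(Z-\theta)\big)^{-1/p}\le2\Psi(\beta)|I|^{-1/p}. \tag{5}
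$$
Indeed, by Fubini's theorem the mean of the left side over $I$ is at most $q^{1/q}\Psi(\beta)|I|^{-1/p}$.

**Lemma 8.** *Assume (A). Let $Z=W-\tau S$ and $0\le a<b\le\beta$, and suppose that $\Gamma=\min_{[0,a]}Z-Z(b)>0$. Then there is a lower $\tau$-profile with $M\in(a,b)$ and $\ell\le2\Psi(\beta)\Gamma^{-1/p}$.*

*Proof.* Choose $\theta\in(Z(b),Z(b)+\Gamma)$ by (5). Let $Y=Z-\theta$, and let $M$ be its first zero. The function $W-Y=\tau S+\theta$ is nonincreasing and equals $W(M)\ge0$ at $M$. Hence $Y\le W$ on $[0,M]$. Since $Y'=W'+\tau\omega(qW)^{1/q}$, inequality (2) follows. ∎

**Lemma 9.** *Let $0\le u\le\beta$ solve (P), and let $Y$ be an upper $\varepsilon h$-profile. Let $\psi\in C^2(U)$ satisfy $|\nabla\psi|=1$ and $\Delta\psi\ge h$ in an open set $U$. Then the maximum points of $\psi+\varepsilon t(u)$ on $\{u\ge m\}\cap U$ cannot form a nonempty compact set.*

*Proof.* Suppose that they form such a set $\mathcal C$, and let $\mu$ be the maximum. Since $m>0$, we have $\mathcal C\subset\Omega$. At a point where $u=\beta$, we have $\nabla u=0$ and $t'(\beta)<\infty$, so the maximized function has nonzero gradient. Therefore $u<\beta$ on $\mathcal C$.

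It follows that $w=\phi((\mu-\psi)/\varepsilon)$ is defined on the closure of a neighbourhood $V\Subset U\cap\Omega$ of $\mathcal C$. We have $u\le w$ in $\overline V$, with equality exactly on $\mathcal C$. By (3), (4) and $W'(m)>0$, there is $\eta>0$ with $\mathcal E(w)\ge2\eta$ in $V$. Since $W'/\omega$ is continuous and $u=w$ on $\mathcal C$, we may shrink $V$ so that
$$
-\Delta_p\Psi(w)+\Delta_p\Psi(u)\ge\eta\quad\text{in }V.
$$
For small $\rho>0$, the function $(\Psi(u)-\Psi(w)+\rho)_+$ is nonzero and compactly supported in $V$. Testing with it makes the left side nonpositive, by monotonicity, and the right side positive. ∎

Fix $x_0\notin\overline\Omega$ and let $h_0=(N-1)/\max_{\overline\Omega}|x-x_0|>0$. Apply Lemma 9 with $U=\Omega$ and $\psi=|x-x_0|$. Since $0<m<\alpha$, we obtain
$$
\text{if }\lambda\in\Lambda,\text{ there is no upper }\varepsilon h_0\text{-profile.} \tag{6}
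$$

**Lemma 10.** *Let $0\le u_n\le\beta$ be solutions for data $(f_n,g_n,\lambda_n)$. Suppose there are upper $\varepsilon_nh$-profiles with left endpoints $m_n$ and with $\varepsilon_n\ell_n\to0$. If the sets $\{u_n\ge m_n\}$ are nonempty and converge to $K$ in the Hausdorff metric, then $K$ is an $h$-set.*

*Proof.* Suppose that $\chi$ violates the definition at $x_0\in K$. Subtracting $|x-x_0|^4$, we may assume that the maximum is strict. Let $\psi$ be the signed distance to the level surface of $\chi$ through $x_0$, positive where $\chi>\chi(x_0)$. On a small closed ball $\overline B$ centred at $x_0$, the function $\psi$ is $C^2$, $|\nabla\psi|=1$ and $\Delta\psi>h$. Also $\psi<0$ on $K\cap\overline B\setminus\{x_0\}$.

Since $0\le\varepsilon_nt_n(u_n)\le\varepsilon_n\ell_n\to0$, all maximum points of $\psi+\varepsilon_nt_n(u_n)$ on $\{u_n\ge m_n\}\cap\overline B$ converge to $x_0$. For large $n$ they form a nonempty compact subset of $B$. This contradicts Lemma 9. ∎

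## 5. Proof of Theorem 1

The implication 3 ⇒ 2 is immediate.

**1 ⇒ 3.** Fix $h>H_\Omega$ and put $\tau=\varepsilon h$. For small $\varepsilon$, Lemma 8 applies with $b=\beta$ and $\Gamma\ge\frac12\min_{[0,a]}W$. It gives profiles with $M>a$ and bounded widths. Lemma 7(a) and (S1) give the required solutions.

**2 ⇒ 1.** Let $\lambda\in\Lambda$, put $\tau=\varepsilon h_0$, and suppose that (A) fails. Then $W(z)\le0$ for some $z\in[0,\alpha)$. Choose a nonzero continuous $\rho\ge0$, compactly supported in $(\alpha,\beta)$, so small that
$$
\rho\le\tau\omega(qW/2)^{1/q}\quad\text{and}\quad\int_s^\beta\rho\le W(s)/2\qquad\text{on }[\alpha,\beta].
$$
Choose $\eta>0$ with $\eta(\beta+1)<\int\rho$, and put
$$
Y(s)=W(s)-\int_s^\beta\rho+\eta(\beta-s)+\theta .
$$
Here $\theta\in(0,\eta)$ is chosen by (5) so that $Y^{-1/p}$ is integrable on $\{Y>0\}$.

We have $Y>W/2$ on $[\alpha,\beta]$ and $Y(z)<0$. Let $m$ be the last zero of $Y$. Since $Y'=W'+\rho-\eta$, inequality (3) holds on $[m,\beta]$. This contradicts (6). ∎

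**Remark.** Necessity requires $N\ge2$, although [3, Theorem 1.1(ii)] is stated for $N\ge1$. Take $p>2$, $g=0$ and $f(s)=s(1-s)(s-\frac12)$. Then $W=s^2(1-s)^2/4$, so (A) fails. However, $Y=W$ has finite width. On an interval, (4) shows that $\phi(\operatorname{dist}(\cdot,\partial\Omega)/\varepsilon)$ is a solution with maximum $1$ for small $\varepsilon$.

## 6. Proof of Theorem 2

We have $W_n\to W_*\ge0$ and $S_n\to S_*$ in $C^1[0,\beta]$. Since $W_*$ vanishes somewhere in $[0,\alpha_*)$ and $S_*(\alpha_*)>0$, it follows that $c_n\to0$.

We usually omit the index $n$, which is assumed large. Constants are independent of $n$. There is $\sigma>0$ with $S\ge\sigma$ on $[0,\alpha]$. In case (II), after decreasing $\sigma$, there is also $s_0\in(0,\beta)$ such that
$$
W'\ge\sigma\ \text{ on }[0,s_0],\qquad S(0)-S(s_0)\ge\sigma. \tag{7}
$$
In that case the positive supremum defining $c^\partial$ is attained in $[s_0,\beta]$.

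Fix $\eta\in(0,1)$ and write $\mathfrak h=\mathfrak h(\Omega)$.

### Step 1. Existence above the threshold

Let $0<\varepsilon\le(1-\eta)^2/\kappa_n$. Put $h=\mathfrak h/(1-\eta)$ and $\tau=\varepsilon h\le(1-\eta)c$. Then $W-\tau S\ge\eta\sigma c$ on $[0,\alpha]$. Lemma 8, with $a=\alpha$ and $b=\beta$, gives a lower $\tau$-profile with $M>\alpha$ and
$$
\varepsilon\ell\le Cc^{1-1/p}\to0,
$$
uniformly in the allowed $\varepsilon$. Lemma 7(b) gives a subsolution $w_2$ in $D$ with maximum above $\alpha$.

In case (I), $w_1=0$ is a subsolution in $\Omega$.

In case (II), put $h'=H_\Omega/(1-\eta)$ and $\tau'=\varepsilon h'\le(1-\eta)c^\partial$. Let $b\ge s_0$ attain $c^\partial$. Then
$$
(W-\tau'S)(0)-(W-\tau'S)(b)=(c^\partial-\tau')(S(0)-S(b))\ge\eta\sigma c .
$$
Lemma 8 with $a=0$ again gives a profile with $\varepsilon\ell\le Cc^{1-1/p}$. Lemma 7(a) gives a positive subsolution $w_1$ in $\Omega$.

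In both cases (S2) and (S1) show that $\varepsilon^{-p}\in\Lambda$. Since $\eta$ is arbitrary,
$$
\limsup\lambda_{+,n}/\kappa_n^p\le1 .
$$

### Step 2. The interior obstruction

Take any $\lambda_n\in\Lambda_n$, with corresponding solutions $u_n$. Fix $\gamma>0$ such that
$$
\gamma(1+\eta)(\beta+2)\le\eta\sigma .
$$
We shall use the following observation twice. Suppose that $\tau=\tau_n\to0$ and
$$
|Y-W|\le C\tau,\qquad Y'=W'+\tau\omega(qW)^{1/q}-\gamma\tau. \tag{8}
$$
Then for large $n$, inequality (3) holds wherever $Y\ge0$, because $|W^{1/q}-Y^{1/q}|\le(C\tau)^{1/q}\to0$ there.

Put $\tau=(1+\eta)c$ and
$$
Y=W-\tau S+\gamma\tau(\beta-s)+\theta,
$$
with $\theta\in(0,\gamma\tau)$ chosen by (5). Then (8) holds and $Y(\beta)>0$. At a point $z\in[0,\alpha]$ attaining $c$,
$$
Y(z)\le-\eta\sigma c+\gamma\tau(\beta+1)<0 .
$$
Restricting $Y$ to the right of its last zero $m_n$ gives an upper $\tau$-profile with $\ell_n\le Cc_n^{-1/p}$. By (6), $\varepsilon_nh_0<\tau$. Hence
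$$
\varepsilon_n\le Cc_n,\qquad\varepsilon_n\ell_n\to0. \tag{9}
$$

Suppose that $\varepsilon_n\mathfrak h\ge(1+\eta)^2c_n$ along a subsequence. Then these profiles are upper $\varepsilon_nh$-profiles for $h=\mathfrak h/(1+\eta)$. The compact sets $\{u_n\ge m_n\}$ are nonempty because $m_n<\alpha_n$, so a further subsequence converges in the Hausdorff metric. By Lemma 10 the limit is an $h$-set in $\overline\Omega$, contradicting $h<\mathfrak h$. Since $\eta$ is arbitrary,
$$
\limsup\varepsilon_n\mathfrak h/c_n\le1. \tag{10}
$$
Together with Step 1, this proves case (I).

### Step 3. The boundary obstruction in case (II)

Suppose that $\varepsilon_nH_\Omega\ge(1+\eta)^2c_n^\partial$ along a subsequence. Put $\tau=(1+\eta)c^\partial$. By (1) and (9), $c\le\tau\le Cc$ and $W(0)\le C\tau$. Define
$$
Z(s)=W(s)-W(0)+\tau\big(S(0)-S(s)\big)-\gamma\tau s .
$$
Then $Z(0)=0$, and $Z'\ge\sigma/2$ on $[0,s_0]$ by (7). On $[s_0,\beta]$, the definition of $c^\partial$ gives
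$$
Z\ge\eta\sigma c^\partial-\gamma\tau\beta\ge2\gamma\tau .
$$
For any $m\in(0,s_0)$ with $Z(m)\le\gamma\tau$, the function $Y=Z-Z(m)$ satisfies (8). Moreover $Y\ge\sigma(s-m)/2$ on $[m,s_0]$, and $Y\ge\gamma\tau$ on $[s_0,\beta]$. Thus $Y$ is an upper $\tau$-profile of width at most $Cc^{-1/p}$, uniformly in $m$.

Because $f_n(0)<0$, the solution $u_n$ cannot vanish on a nonempty open subset of $\Omega$. We can therefore choose $m=m_n$ so small that $\{u_n\ge m_n\}$ is within Hausdorff distance $1/n$ of $\overline\Omega$. Lemma 10 now shows that $\overline\Omega$ is an $H_\Omega/(1+\eta)$-set, which is false. Hence
$$
\limsup\varepsilon_nH_\Omega/c_n^\partial\le1 .
$$
Together with (10) and Step 1, this proves case (II). ∎

## 7. Proof of Theorem 3

In this section $G$ remains the primitive of $g$, so $\omega=e^{-LG/(p-1)}$.

### Part (i)

Write $L=-(p-1)k$ with $k\to\infty$, so that $\omega=e^{kG}$. For $M\in[\alpha,\beta]$, define $F_{k,M}$ on $[0,1]$ by
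$$
F_{k,M}\Big(\frac{\Psi(s)}{\Psi(M)}\Big)=f(s)\Big(\frac{\omega(s)}{k\Psi(M)}\Big)^{p-1},\qquad0\le s\le M .
$$
For $0\le u\le M$, put $z=\Psi(u)/\Psi(M)$ and $\mu=\lambda k^{p-1}$. The equation becomes
$$
-\Delta_pz=\mu F_{k,M}(z). \tag{11}
$$
We claim that, uniformly in $z\in[0,1]$ and $M\in[\alpha,\beta]$,
$$
F_{k,M}(z)\to f(M)g(M)^{p-1}z^{p-1}. \tag{12}
$$
Indeed, uniformly for $s\in[\alpha/2,\beta]$,
$$
\frac{k\Psi(s)}{\omega(s)}=\int_0^{ks}e^{-k(G(s)-G(s-r/k))}\,dr\to\frac1{g(s)} .
$$
Fix a small $\eta>0$. For $s\in[M-\eta,M]$ we get $F_{k,M}(z)=f(s)(g(s)+o(1))^{p-1}z^{p-1}$. For $s\le M-\eta$, both $z$ and $F_{k,M}(z)$ tend to zero uniformly. Uniform continuity of $fg^{p-1}$ now gives (12).

Let $B=\max_{[\alpha,\beta]}fg^{p-1}$.

*Lower bound.* Consider a sequence of solutions with $k\to\infty$, $\mu_k\to\mu<\infty$, and maxima $M_k\in[\alpha,\beta]$ converging to $M$. Use (11) with $M_k$. By (12) and [8], a subsequence of the functions $z_k$ converges in $C^1(\overline\Omega)$. The limit has maximum $1$ and solves
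$$
-\Delta_pz=\mu f(M)g(M)^{p-1}z^{p-1}.
$$
Hence $\mu B\ge\lambda_1$. This proves $\liminf k^{p-1}\lambda_-\ge\lambda_1/B$.

*Upper bound.* Let $M\in(\alpha,\beta)$ attain $B$, and fix $\mu_1>\lambda_1/B$. Since $\Psi(\alpha)/\Psi(M)\to0$, by (S1) it suffices to prove the following: for large $k$ and every $\mu\ge\mu_1$, equation (11) has a positive subsolution with maximum in $[\frac12,1]$.

For small $\eta>0$, the function $\hat f(z)=\eta(z-\frac14)(1-z)$ is strictly below $Bz^{p-1}$ on $[0,1]$. Thus $\hat f\le F_{k,M}$ for large $k$. The pair $(\hat f,0)$ satisfies (F) and (A). By Theorem 1 there is $\mu_2>\mu_1$ such that, for every $\mu\ge\mu_2$, the equation $-\Delta_pz=\mu\hat f(z)$ has a positive solution with maximum in $(\frac12,1]$. These are the required subsolutions for $\mu\ge\mu_2$.

For $\mu\in[\mu_1,\mu_2]$ we use a power of the first eigenfunction, as is customary in semipositone problems. Let $\varphi>0$ be that eigenfunction, with $\max\varphi=1$. By Hopf's lemma [13], $\nabla\varphi\neq0$ on $\partial\Omega$. Choose $\gamma>1$ with $\nu=(\gamma-1)(p-1)\le1$ and $\gamma^{p-1}\lambda_1<\mu_1B$. For $z=\varphi^\gamma$,
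$$
-\Delta_pz-\mu Bz^{p-1}\le-(\mu_1B-\gamma^{p-1}\lambda_1)z^{p-1}-\gamma^{p-1}\nu|\nabla\varphi|^p .
$$
The right side is bounded above by a negative constant. By (12), for large $k$ the function $z$ is a subsolution of (11) for all $\mu\in[\mu_1,\mu_2]$. This proves the limit formula.

Finally, fix $\lambda$, so that $\mu\to\infty$. The construction with $\hat f$ works for any $M\in(\alpha,\beta)$, with $f(M)g(M)^{p-1}$ in place of $B$. By Theorem 1, on any given compact subset of $\Omega$ the resulting solutions eventually satisfy
$$
u\ge\Psi^{-1}(\Psi(M)/2)\to M .
$$
A diagonal argument with $M\uparrow\beta$ gives the locally uniform convergence.

### Part (ii)

Write $W_L(s)=\int_s^\beta fe^{-qLG}$. Integration by parts gives
$$
W_{L-\delta}(s)=e^{q\delta G(s)}W_L(s)+q\delta\int_s^\beta g\,e^{q\delta G}W_L . \tag{13}
$$
Thus, if (A) holds for $L$, it holds for every smaller value. The set of such $L$ is open, and it is nonempty by part (i) and Theorem 1. It is bounded above, because at a point where $f(s)<0$,
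$$
qLe^{qLG(s)}W_L(s)\to f(s)/g(s)<0\qquad(L\to+\infty).
$$
Hence this set is $(-\infty,\tilde L)$, and Theorem 1 gives the first assertion.

Put $\delta=\tilde L-L\downarrow0$. By (13), uniformly on $[0,\beta]$,
$$
W_L/\delta=e^{q\delta G}W_*/\delta+Q+o(1),\qquad S_L\to S_* .
$$
The first term on the right is nonnegative. It vanishes on the zero set of $W_*$ and tends to $+\infty$ uniformly away from that set. Therefore $c/\delta\to A_1$.

If $W_*(0)>0$, then $c^\partial/\delta\to\infty$ by (1). If $W_*(0)=0$ and $f(0)<0$, the supremum defining $c^\partial$ may be restricted to $[s_0,\beta]$ by (7), and the same argument gives $c^\partial/\delta\to A_2$. Theorem 2 completes the proof. ∎

## 8. Proof of Theorem 4

We construct a front with two steep parts and place it in a weak periodic absorbing potential. The front can exist when both steep parts lie near zeros of the potential. Changing $\lambda$ changes their separation. We then replace the potential by small holes, using the following special case of [5].

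**Theorem (Dal Maso–Malusa).** *Let $V\in L^\infty(B_R)$ be positive a.e., where $B_R\subset\mathbb R^N$ and $N\ge2$. There are domains $\Omega_j$, each obtained from $B_R$ by removing finitely many disjoint closed balls contained in $B_R$, with the following property. For every $\psi\in L^2(B_R)$, the solutions of $-\Delta u_j=\psi$ in $H^1_0(\Omega_j)$, extended by zero, converge in $L^2(B_R)$ to the solution of $-\Delta u+Vu=\psi$ in $H_0^1(B_R)$.*

By the uniform energy estimate, one may also let the right sides converge in $L^2$. By Rellich's theorem, the convergence then persists when the same constant $\kappa\ge0$ is added to both operators.

### Step 1. The nonlinearity

Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $0<\gamma<1/10$, put
$$
T(s)=\gamma\log\frac s{1-s}+2\pi\,\Theta\Big(\frac{s-2^{-1/2}}\gamma\Big),\qquad W_0=\frac1{2(T')^2}\qquad(0<s<1).
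$$
For $|s-2^{-1/2}|\ge\gamma$ we have $W_0=s^2(1-s)^2/(2\gamma^2)$. Extend $W_0$ to $\mathbb R$ by this formula.

Let $\mu(r)=1+\cos r$ and
$$
J(\varepsilon)=\min_{y\in\mathbb R}\int_0^1\mu\big(y-\varepsilon T(s)\big)s\,ds=\frac12-\Big|\int_0^1e^{\mathrm i\varepsilon T(s)}s\,ds\Big| .
$$
By dominated convergence, $J(\varepsilon)\to\frac12(1-|\cos\pi\varepsilon|)$ as $\gamma\to0$. Recall that $\lambda=\varepsilon^{-2}$. Fix $\gamma$ so small that
$$
J(\varepsilon)<\frac\lambda4\ \text{ for }\varepsilon=1,\dots,k,\qquad 
J(\varepsilon)>\frac\lambda4\ \text{ for }\varepsilon=\tfrac32,\dots,k+\tfrac12 . \tag{14}
$$
Only these $2k$ values of $\varepsilon$ are used below.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $(-\infty,\frac18]$ and to $0$ on $[\frac14,\infty)$. For $\delta>0$, put
$$
W=W_0+\delta\chi/4,\qquad f=-W'.
$$
Then $f(0)=0$, and $f<0$ on $(0,\frac18]\cup(1,\infty)$. Conditions (F) and (A) hold with $\beta=1$ and with $\alpha\ge\frac12$ the last zero of $W_0'$ in $(0,1)$.

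We first study the auxiliary problem
$$
-\Delta u+Vu=\lambda f(u)\ \text{ in }B_R,\qquad u=0\ \text{ on }\partial B_R,\qquad V(x)=\delta\mu(|x|). \tag{15}
$$

### Step 2. Nonexistence at the half-integers

*For small $\delta$ and every $R$, problem (15) has no nonzero solution $0\le u\le1$ when $\varepsilon$ is one of the half-integers in (14).*

Suppose there is one. Monotone iteration from the supersolution $1$ then gives a nonzero radial solution $0\le u\le1$. By ODE uniqueness, $u'(R)<0$. Let $r_1$ be the last zero of $u'$ in $[0,R)$, and let $M=u(r_1)$.

On $(r_1,R)$, the energy $E=\frac12(u')^2-\lambda W(u)$ satisfies
$$
E'=-\frac{N-1}r(u')^2+\delta\mu(r)uu'\le\delta\mu(r)uu'\le0 .
$$
Therefore, on this interval,
$$
-\lambda\delta/4<E(R)\le E\le E(r_1)=-\lambda W(M)\le0 .
$$
In particular $W(M)<\delta/4$. This forces $M>\frac18$, and then $M\to1$ as $\delta\to0$. Also $\frac12(u')^2=\lambda W_0(u)+O(\delta)$.

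Let $r(s)$ be the inverse of $u$ on $(r_1,R)$. The last estimate gives
$$
r(s)-r(\tfrac12)\to-\varepsilon T(s)
$$
locally uniformly in $(0,1)$, and uniformly in $R$. Hence
$$
\frac{\lambda\delta}4>E(r_1)-E(R)\ge\delta\int_0^M\mu(r(s))s\,ds\ge\delta\big(J(\varepsilon)-o(1)\big).
$$
For small $\delta$ this contradicts (14).

### Step 3. Strict subsolutions at the integers

Let $\varepsilon\in\{1,\dots,k\}$, and let $y$ attain $J(\varepsilon)$. By (14), there are $\eta>0$ and $b\in C[0,1]$ such that
$$
b(s)\ge s\,\mu(y-\varepsilon T(s))+2\eta\ \text{ on }(0,1),\qquad b\ge2+2\eta\ \text{ near }0\text{ and }1,\qquad\int_0^1b<\frac\lambda4-\eta .
$$
Put
$$
Y(s)=\lambda W(s)-\delta\int_s^1b-\theta,
$$
where $\theta\in(0,\delta\eta)$ is chosen by (5) so that $Y^{-1/2}$ is integrable on $\{Y>0\}$. We have $Y>0$ on $[0,\frac18]$, $Y(1)<0$, and $Y\to\lambda W_0$ uniformly as $\delta\to0$. Thus the first zero $M$ of $Y$ tends to $1$.

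For a large integer $n$, define
$$
r(s)=y+2\pi n-\int_{1/2}^s(2Y)^{-1/2},\qquad0\le s\le M .
$$
Let $w$ equal $M$ on $\{|x|\le r(M)\}$, equal $s$ on $\{|x|=r(s)\}$, and vanish on $\{|x|\ge r(0)\}$. This function is $C^{1,1}$ in the ball $\{w>0\}$. At $|x|=r(s)$,
$$
-\Delta w+Vw-\lambda f(w)=\delta\big(s\mu(r(s))-b(s)\big)+\frac{N-1}{r(s)}\sqrt{2Y(s)} . \tag{16}
$$

As $\delta\to0$, the integral defining $r(s)$ converges to $\varepsilon T(s)$ locally uniformly in $(0,1)$. Near the endpoints we have $s\mu\le2\le b-2\eta$. So for small $\delta$ the first term on the right of (16) is at most $-\delta\eta$ on $[0,M]$, independently of $n$. For fixed $\delta$ and large $n$, the second term is at most $\delta\eta/2$.

On the central ball, $Y'(M)\le0$ gives $\lambda f(M)\ge\delta b(M)\ge\delta(2+2\eta)$, while $Vw\le2\delta$. With $\eta_1=\delta\eta/2$, we conclude that
$$
-\Delta w+Vw\le\lambda f(w)-\eta_1\ \text{ in }\{w>0\},\qquad\max w=M>\alpha. \tag{17}
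$$

Now fix $\delta$ so small that Steps 2 and 3 apply to all $2k$ values. Then fix $R$ so large that $B_R$ contains the supports of the $k$ functions $w$.

### Step 4. Replacing the potential by holes

Let $\Omega_j$ be the domains given by the Dal Maso–Malusa theorem. They are smooth and connected.

*Nonexistence.* Fix a half-integer $\varepsilon$ from (14). Suppose that $-\Delta u_j=\lambda f(u_j)$ has a nonzero nonnegative Dirichlet solution in $\Omega_j$ for infinitely many $j$. Since $f(\max u_j)\ge0$, we have $\frac18<\max u_j\le1$.

The zero extensions satisfy $-\Delta u_j\le C$ in $\mathbb R^N$. The mean value inequality, applied at a maximum point on a ball of small fixed radius, bounds $\|u_j\|_{L^1}$ away from zero. The sequence is bounded in $H_0^1(B_R)$. A subsequence therefore converges in $L^2$ to a nonzero solution $0\le u\le1$ of (15). This contradicts Step 2.

*Existence.* Fix an integer $\varepsilon$ from (14), with $w$ as in (17). Choose $\kappa>\lambda\max_{[0,1]}|f'|$ and put $\mathcal N(s)=\lambda f(s)+\kappa s$. On $[0,1]$, this function increases from $0$ to $\kappa$ and is $2\kappa$-Lipschitz.

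Let $\mathcal R_j$ be the Dirichlet inverse of $-\Delta+\kappa$ in $\Omega_j$, extended by zero. Let $\mathcal R$ be the Dirichlet inverse of $-\Delta+V+\kappa$ in $B_R$. These operators preserve order. Comparison with the Dirichlet problem in $B_R$ gives
$$
\|\mathcal R_j\psi\|_\infty\le C_0\|\psi\|_{L^N},
$$
with $C_0$ independent of $j$.

Put $\rho=(\mathcal N(w)-\eta_1)_+$. By (17) and comparison in $\{w>0\}$, we have $\mathcal R\rho\ge w$. Choose $a>0$ with $2\kappa a\le\eta_1$ and $M-a>\alpha$. Then choose $\tau>0$ with
$$
C_0\kappa\tau^{1/N}\le a/2,\qquad\tau<|\{w=M\}| .
$$
Since $\mathcal R_j\rho\to\mathcal R\rho$ in $L^2$, the set $E_j=\{\mathcal R_j\rho<w-a/2\}$ has measure at most $\tau$ for large $j$.

Define $u^0=1$ and $u^{l+1}=\mathcal R_j\mathcal N(u^l)$. This sequence decreases to a Dirichlet solution $0\le u\le1$ of $-\Delta u=\lambda f(u)$ in $\Omega_j$. We claim that $u^l\ge w-a$ outside $E_j$ for every $l$.

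The claim is clear for $l=0$. If it holds for $l$, then $\mathcal N(u^l)\ge\rho-\kappa\mathbf 1_{E_j}$. Hence
$$
u^{l+1}\ge\mathcal R_j\rho-C_0\kappa\tau^{1/N}\ge w-a\qquad\text{outside }E_j,
$$
which proves the claim.

Since $|E_j|<|\{w=M\}|$, it follows that $\max u\ge M-a>\alpha$. The strong maximum principle gives $u>0$ in $\Omega_j$.

Only finitely many parameters are involved, so $\Omega=\Omega_j$ has all the required properties for large $j$. ∎
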